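\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title{Very few friendly matrices have finitely many obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{claim}{Claim}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
A symmetric matrix over $\{0,1,\ast\}$ defines a graph partition problem. Montgomery proved that almost all friendly matrices with equally many zeros and ones on the diagonal have infinitely many minimal obstructions and an NP-complete partition problem. We study the exceptions, for every diagonal. Among friendly matrices with $k$ zeros and $2\le\ell\le k$ ones on the diagonal, the proportion with finitely many minimal obstructions is $2^{-\Theta(\ell^2)}$ as $k\to\infty$. It is $2^{-(1+o(1))\binom{\ell}{2}}$ if and only if $\ell=o(k)$. We also show that, for almost every choice of the entries outside the $\ell\times\ell$ diagonal block, simple conditions on that block determine both the finiteness of the set of minimal obstructions and the complexity of the problem.
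\end{abstract}

\section{Introduction}
Let $M$ be a symmetric matrix over $\{0,1,\ast\}$ with no $\ast$ on its diagonal. An \emph{$M$-partition} of a graph assigns a row of $M$ to each vertex, so that distinct vertices with rows $i$ and $j$ are adjacent whenever $M_{ij}=1$ and non-adjacent whenever $M_{ij}=0$. Colourings, homomorphisms and split partitions all have this form. The problem of deciding whether a graph has an $M$-partition goes back to Feder, Hell, Klein and Motwani~\cite{FHKM}; see~\cite{Hell} for a survey. Its complexity has not been classified, although Barsukov and Guzm\'an-Pro~\cite{BG} recently classified the more general sandwich version.

A \emph{minimal obstruction} is a graph with no $M$-partition, all of whose proper induced subgraphs have one. There are only finitely many when $M$ contains no $\ast$~\cite{FH}. In general, after reordering,
\[
M=\begin{pmatrix}A&C\\ C^{T}&B\end{pmatrix},
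\]
where $A$ is $k\times k$ with zeros on the diagonal and $B$ is $\ell\times\ell$ with ones on the diagonal. The matrix is \emph{friendly} if neither $A$ nor $B$ contains a $\ast$. Feder, Hell and Xie~\cite{FHX} proved that every other matrix has infinitely many minimal obstructions, and that friendly matrices can behave in either way. They gave a friendly $6\times6$ matrix with infinitely many minimal obstructions, and a friendly $9\times9$ matrix with an NP-complete problem.

Let $p(k,\ell)$ be the proportion of friendly matrices with these block sizes that have finitely many minimal obstructions. By complementation we may assume that $k\ge\ell$. The recursive criterion of~\cite{FHX} shows that there are finitely many minimal obstructions whenever $B$ is the identity matrix, so that $p(k,\ell)\ge2^{-\binom\ell2}$. In the other direction, Montgomery~\cite{Mon} proved that $p(n,n)\to0$, and that almost all of these matrices have an NP-complete problem. (For general constraint satisfaction problems, an analogue of the latter statement is due to \L uczak and Ne\v set\v ril~\cite{LN}.) His argument needs every small set of rows to be typical, and so gives $p(n,n)\le 2^{-\Omega(n)}$ but no more. We find the correct order of the exponent, for all block sizes.

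\begin{theorem}\label{order}
There is a constant $c>0$ such that, if $k$ is large and $2\le\ell\le k$, then
\[
2^{-\binom\ell2}\le p(k,\ell)\le2^{-c\ell^2}.
\]
If also $\ell\ge3$, then all but a proportion $2^{-c\ell^2}$ of these friendly matrices have an NP-complete partition problem.
\end{theorem}

Thus almost all friendly matrices have infinitely many minimal obstructions precisely when $\min(k,\ell)\to\infty$. Our second result needs no randomness in $B$. Let $H$ be the graph with adjacency matrix $B-I$.

\begin{theorem}\label{dich}
There is a constant $c>0$ such that, if $k$ is large and $1\le\ell\le k$, then for all but a proportion $2^{-ck}$ of the pairs $(A,C)$ the following hold for every $B$.
\begin{enumerate}[i)]
\item $M$ has finitely many minimal obstructions if and only if $H$ has no edges.
\item The $M$-partition problem is NP-complete if $H$ contains a triangle or an induced $2K_2$, and is polynomial otherwise.
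\end{enumerate}
\end{theorem}

It follows that $p(k,\ell)\le 2^{-\binom\ell2}+2^{-ck}$. Hence, as $k\to\infty$,
\begin{equation}\label{asym}
p(k,\ell)=(1+o(1))2^{-\binom\ell2}\qquad\text{if }\ell\le\sqrt{ck},
\end{equation}
and in this range almost every matrix with finitely many minimal obstructions has $B=I$. One might expect $\binom\ell2$ to be the right exponent throughout. It is not, and we determine exactly when it is.

\begin{theorem}\label{sharp}
Let $k\to\infty$ and $2\le\ell=\ell(k)\le k$. Then
\[
p(k,\ell)=2^{-(1+o(1))\binom\ell2}\quad\text{if and only if}\quad\ell=o(k).
\]
Moreover, $p(n,n)\ge2^{-(\gamma-\gamma^2/2+o(1))n^2}$, where $\gamma=\log_2\frac32$ and $\gamma-\gamma^2/2=0.4138\ldots$.
\end{theorem}

Two gaps remain. We do not determine the constant in the exponent when $\ell=\Theta(k)$. Also, we show that the formula in \eqref{asym} fails once $\ell\ge(1+\e)k/\log_3k$, but do not decide it between $\sqrt k$ and this point.

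From Montgomery we take the method of attaching a gadget to a copy of a large rigid part of the matrix. The path gadget in Lemma~\ref{switch} is adapted from his, which in turn rests on the example in~\cite{FHX}. At the probabilities we work with, many rows may be completely atypical, and such rows can defeat the gadget. The main new work is to control them.

\section{Definitions and notation}
Following~\cite{Mon}, we use the types of Bollob\'as and Thomason~\cite{BT}.

\begin{defn}
A \emph{type} $\tau$ is a finite set $V(\tau)$ with symmetric \emph{entries} $\tau(u,v)\in\{0,1,\ast\}$, where $\tau(v,v)\ne\ast$. A vertex $v$ is \emph{red} if $\tau(v,v)=0$ and \emph{blue} otherwise. A pair with entry $\ast$ is a \emph{green edge}. The type is \emph{friendly} if each green edge joins a red vertex to a blue vertex.
\end{defn}

We identify a set of vertices with the subtype that it induces. We write $V_r$ and $V_b$ for the sets of red and blue vertices, so that $H$ is the graph on $V_b$ formed by the entries $1$. The random type $\TT(k,\ell)$ is uniform among friendly types with given sets of $k$ red and $\ell$ blue vertices. Write $a\preceq b$ if $a=b$ or $b=\ast$. For a graph $G$, let $G(x,y)$ be $1$ if $xy$ is an edge and $0$ otherwise.

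\begin{defn}
An \emph{embedding} of $G$ into $\tau$ is a map $\psi$ with $G(x,y)\preceq\tau(\psi(x),\psi(y))$ for all distinct $x,y\in V(G)$. A \emph{type-homomorphism} $\phi:\rho\to\tau$ is a map with $\rho(u,v)\preceq\tau(\phi(u),\phi(v))$ for all $u,v\in V(\rho)$.
\end{defn}

Embeddings are exactly the partitions for the corresponding matrix. A type-homomorphism between friendly types preserves colours, and preserves the entry between any two vertices of the same colour. The following blow-up lemma is known (see~\cite{HN,BK}).

\begin{lemma}\label{blow}
For any types $\rho$ and $\tau$ there is a graph $F$, partitioned into sets $F_v$, $v\in V(\rho)$, with the following properties. Sending each $F_v$ to $v$ embeds $F$ into $\rho$. For each embedding $\psi$ of $F$ into $\tau$ there is a type-homomorphism $\phi:\rho\to\tau$ with $\phi(v)\in\psi(F_v)$ for every $v$.
\end{lemma}
\begin{proof}
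Let $|F_v|=s|V(\tau)|$ with $s$ large, and place edges as dictated by the entries $0$ and $1$. For each green edge $uv$, join $F_u$ to $F_v$ by a bipartite graph with no complete or empty $s\times s$ subgraph; a random graph will do. Given $\psi$, let $\phi(v)$ be a value taken at least $s$ times on $F_v$.
\end{proof}

For $L\subset V(\tau)$, let $N(L)$ be the set of $v\in V(\tau)$ for which the entries $\tau(v,x)$, $x\in L$, do not include both $0$ and $1$. (Unlike~\cite{Mon}, we allow $v\in L$.) Let $a_L(v)$ be $1$ if these entries include a $1$, and $0$ otherwise. Then $a_L(v)\preceq\tau(v,x)$ for all $v\in N(L)$ and $x\in L$.

\begin{defn}
Let $\LL$ be a family of subsets of $V(\tau)$, and let $\sigma=\bigcap_{L\in\LL}N(L)$. We call $\LL$ \emph{isolated} if, for every type-homomorphism $\phi:\sigma\to\tau$, every $L\in\LL$ and every $z\notin L$, some $v\in\sigma$ has $\phi(v)=v$ and $\tau(v,z)=1-a_L(v)$.
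\end{defn}

\begin{lemma}\label{isol}
Fix $\tau$ and an isolated family $\LL$. From a graph $G$ with lists $L(x)\in\LL$ one can construct in polynomial time a graph $G^+\supset G$ such that, for every $Y\subset V(G)$, the graph $G^+-Y$ embeds into $\tau$ if and only if $G-Y$ has an embedding $\psi$ with $\psi(x)\in L(x)$ for all $x$.
\end{lemma}
\begin{proof}
Add to $G$ the graph $F$ given by Lemma~\ref{blow} for $\sigma$ and $\tau$, and join $x\in V(G)$ to all of $F_v$ when $a_{L(x)}(v)=1$. An embedding respecting the lists extends by sending $F_v$ to $v$. Conversely, let $\psi$ embed $G^+-Y$, and take $\phi$ from Lemma~\ref{blow}. Then $a_{L(x)}(v)\preceq\tau(v,\psi(x))$ for every fixed point $v$ of $\phi$, so $\psi(x)\in L(x)$.
\end{proof}

\section{Properties of almost all random types}
Fix $q=13$ and $\eta=3^{-q}/4$. Let $X$ be one of $V_r$ and $V_b$, and let $n=|X|$.

\begin{defn}
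The class $X$ is \emph{rigid} if every entry-preserving map from a subset of $X$ into $X$ moves fewer than $\eta n$ vertices. A non-empty set $Q$ of at most $q$ vertices is \emph{$X$-good} if the following hold, and \emph{$X$-bad} otherwise.
\begin{enumerate}[(G1)]
\item For each $f:Q\to\{0,1,\ast\}$ that avoids $\ast$ on $Q\cap X$, at least $\eta n$ vertices $v\in X\setminus Q$ have $\tau(v,x)=f(x)$ for all $x\in Q$.
\item For each $z\in X\setminus Q$, at least $\eta n$ vertices $v\in X\setminus Q$ have $\tau(v,x)=1-\tau(v,z)$ for all $x\in Q$.
\end{enumerate}
\end{defn}

If $X$ is rigid and $\phi$ is a type-homomorphism from a subtype $\sigma$ into $\tau$, then any $\eta n$ vertices of $\sigma\cap X$ include a fixed point of $\phi$. We will repeatedly combine this with (G1) and (G2).

\begin{lemma}\label{random}
There is a constant $c>0$ such that the following hold in $\TT(k,\ell)$ when $n$ is large.
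\begin{enumerate}[i)]
\item $X$ is rigid with probability at least $1-2^{-cn^2}$.
\item If $U$ is a fixed set of at most $2n$ vertices and $1\le m\le n/(4q)$, then $U$ contains $m$ disjoint $X$-bad sets with probability at most $2^{-cmn}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the fact that a loopless digraph with out-degrees at most $1$ is $3$-colourable.

i) If an entry-preserving map $\phi$ moves at least $\eta n$ vertices, then there is a set $Y$ of $\lceil\eta n/3\rceil$ vertices with $\phi(Y)\cap Y=\emptyset$. There are at most $(n+1)^n$ choices for $Y$ and $\phi|_Y$. For each, the entries inside $Y$ agree with those of their images with probability $2^{-\binom{|Y|}2}$.

ii) Let $Q_1,\ldots,Q_m$ be disjoint and bad, each because of a function $f_i$ or a vertex $z_i$. By the fact above, we can keep $m'=\lceil m/3\rceil$ of them so that no retained $z_i$ lies in a retained $Q_j$. There are $n^{O(m')}$ choices for these sets, functions and vertices. Fix one, and let $X'$ consist of the vertices of $X$ other than the $z_i$ and the members of the $Q_i$. Then $|X'|\ge n/2$. Condition on all entries except those between $X'$ and $\bigcup Q_i$. Each $v\in X'$ now meets the requirement given by $f_i$ or $z_i$ with probability at least $3^{-q}$, independently for all $v$ and $i$. By Chernoff's inequality, the probability that each requirement is met fewer than $\eta n$ times is at most $e^{-\eta nm'/4}$. A union bound completes the proof.
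\end{proof}

The next lemma describes what the atypical vertices must do if there are to be finitely many minimal obstructions. Suppose that $\tau$ is friendly, that $V_r$ is rigid, and that $Z\subset V(\tau)$ meets every $V_r$-bad set. Put $W=V_b\cap Z$ and $O=V_b\setminus Z$. A \emph{switch} is a quadruple $(r_1,r_2,b_1,b_2)$, with $r_1,r_2\in V_r\setminus Z$ and $b_1,b_2\in O$, such that
\[
\tau(r_1,b_1)=\tau(r_2,b_2)=\ast,\qquad\tau(r_1,b_2)=\tau(r_2,b_1)=\tau(r_1,r_2)=0.
\]
Its \emph{frame} is $\sigma=N(\{r_1,r_2\})\cap N(\{b_1,b_2\})$.

\begin{lemma}\label{switch}
In this setting, suppose that $\tau$ has finitely many minimal obstructions. Let $(r_1,r_2,b_1,b_2)$ be a switch with frame $\sigma$ and with $\tau(b_1,b_2)=1$. Then there are a type-homomorphism $\phi:\sigma\to\tau$ and a vertex $z\in W$ such that
\begin{enumerate}[i)]
\item $\phi(u)\in W\cup\{u\}$ for every $u\in\sigma\cap O$,
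\item $\tau(z,u)=\tau(b_1,u)=\tau(b_2,u)$ for every blue fixed point $u$ of $\phi$, and
\item if $\phi$ fixes blue vertices $u_1,u_2$ for which $(r_1,r_2,u_1,u_2)$ is a switch, then $\tau(z,b_1)=1$ or $\tau(z,b_2)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q=\{r_1,r_2,b_1,b_2\}$, and note that $Q\subset\sigma$. Let $h$ bound the order of every minimal obstruction. Extend $\sigma$ to a friendly type $\rho$ by adding red vertices $x_1,\ldots,x_h$ and blue vertices $y_0,\ldots,y_h$. Write $x_0=r_1$ and $x_{h+1}=r_2$. The new entries are as follows.
\begin{itemize}
\item $\rho(x_i,x_j)=0$ and $\rho(y_i,y_j)=1$.
\item $\rho(y_i,x_j)$ is $1$ if $j\in\{i,i+1\}$, and $0$ otherwise.
\item $\rho(x_j,v)=a_{\{r_1,r_2\}}(v)$ for $1\le j\le h$ and $v\in\sigma$.
\item $\rho(y_i,v)=a_{\{b_1,b_2\}}(v)$ for $v\in\sigma\setminus\{r_1,r_2\}$.
\end{itemize}
For each $i$ there is a type-homomorphism $\rho-y_i\to\tau$. It fixes $\sigma$, sends the part of the path $x_0y_0x_1\ldots y_hx_{h+1}$ before $y_i$ to $r_1$ and $b_1$, and sends the part after $y_i$ to $r_2$ and $b_2$. Any $h$ vertices of the graph $F$ from Lemma~\ref{blow} miss some $F_{y_i}$, and so induce an embeddable graph. Hence $F$ embeds into $\tau$, and there is a type-homomorphism $\phi:\rho\to\tau$. We show that its restriction to $\sigma$ is as required.

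Suppose that $u\in\sigma\cap O$ and $\phi(u)\in O\setminus\{u\}$. By (G1) and rigidity, some fixed red $v\in\sigma$ has entry $\ast$ to $u$, and entry $0$ to the rest of $Q\cup\{u,\phi(u)\}$. This contradicts $\tau(v,u)\preceq\tau(v,\phi(u))$, and proves i). Similarly, if $\phi(x_j)\notin\{r_1,r_2\}$, then (G2) gives a fixed red $v\in\sigma$ with $\rho(v,x_j)=1-\tau(v,\phi(x_j))$, which is impossible. So $\phi(x_j)\in\{r_1,r_2\}$ for $0\le j\le h+1$.

Suppose that $\phi(r_1)=r_2$. Then $\phi$ moves every vertex of $\sigma$ that has entry $\ast$ to $r_1$ and entry $0$ to $r_2$. Thus iii) is vacuous, and $z=\phi(b_1)$ lies in $W$ and satisfies ii). The case $\phi(r_2)=r_1$ is symmetric.

We may therefore assume that $\phi$ fixes $r_1$ and $r_2$. Choose $i$ with $\phi(x_i)=r_1$ and $\phi(x_{i+1})=r_2$. Call a blue vertex $z$ a \emph{bridge} if $\tau(z,r_1),\tau(z,r_2)\ne0$ and $\rho(y_i,v)\preceq\tau(z,v)$ for every fixed $v\in\sigma\setminus\{r_1,r_2\}$. Then $z_0=\phi(y_i)$ is a bridge, the image of a bridge in $\sigma$ is a bridge, and every bridge satisfies ii). Every bridge $z$ also lies in $W$. Indeed, $z\notin Q$, and if $z\in O$ then (G1) gives a fixed red $v\in\sigma$ with entry $0$ to all of $Q$ and entry $1$ to $z$, a contradiction.

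As long as $\tau(z_j,b_1)=\tau(z_j,b_2)=0$, the bridge $z_j$ lies in $\sigma$, and we set $z_{j+1}=\phi(z_j)$. For $j<j'$ we have
\[
\tau(z_j,z_{j'})=\tau(z_0,z_{j'-j})=\rho(y_i,z_{j'-j-1})=0.
\]
The $z_j$ are blue, so they are distinct. The sequence therefore ends at a bridge $z$ with $\tau(z,b_1)=1$ or $\tau(z,b_2)=1$.
\end{proof}

\section{Proof of the main results}
The lower bounds on $p(k,\ell)$ come from an extension of the criterion of Feder, Hell and Xie~\cite{FHX} for blocks without repeated rows. Two blue vertices of a subtype $\sigma$ are \emph{twins} in $\sigma$ if they have the same entries to all the blue vertices of $\sigma$, themselves included. In particular, distinct twins are adjacent in $H$. Call $\sigma$ \emph{tidy} if no two distinct twins in $\sigma$ are both incident with green edges of $\sigma$.

Let $\tau$ be friendly, let $\chi$ be an embedding of $G[X]$ with image $\sigma$, and suppose that each vertex outside $X$ has been given a colour, red or blue. An embedding extending $\chi$ is \emph{faithful} if it takes values in $\sigma$ and respects these colours. For $x\notin X$, let $L(x)$ be the set of values of $x$ in faithful extensions to $X\cup\{x\}$. Every vertex of $\sigma$ has a preimage in $X$, so
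\begin{equation}\label{lists}
\sigma\subset N(L(x)).
\end{equation}
Hence the members of a blue list are twins in $\sigma$. Moreover, if $x$ and $x'$ have the same colour, then $\tau$ is constant on $L(x)\times L(x')$, so all choices of values for this pair are compatible or none is.

\begin{lemma}\label{tidy}
If every subtype of a friendly type $\tau$ has a type-homomorphism onto a tidy subtype of $\tau$, then $\tau$ has finitely many minimal obstructions.
\end{lemma}
\begin{proof}
Let $m=|V(\tau)|$ and $K=1+m(m+1)$. We first show that if $\chi$ has tidy image $\sigma$, and extends faithfully to $X\cup Y$ whenever $|Y|\le K$, then it extends faithfully to $G$. Only pairs of different colours need attention.

For a blue $y\notin X$, call $b\in L(y)$ \emph{safe} if $b$ meets no green edge of $\sigma$ and is compatible with every value in the list of every red $x\notin X$. If $y$ has a safe value, give it one. Otherwise, by \eqref{lists}, each $b\in L(y)$ meeting no green edge of $\sigma$ is incompatible with the whole list of some red vertex. So there is a set $Y_y\ni y$ of at most $m+1$ vertices such that every faithful extension to $X\cup Y_y$ gives $y$ a value meeting a green edge of $\sigma$. By tidiness this value is unique, and we give it to $y$. Each red $x\notin X$ now has a value compatible with all the blue values. If not, $x$ together with at most $m$ of the sets $Y_y$ would admit no faithful extension. This gives the extension to $G$.

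Now let $G$ be a minimal obstruction. Fix $v_0\in V(G)$, and colour $G-v_0$ according to one of its embeddings. Put $X_0=\{v_0\}$. Form $X_{i+1}$ from $X_i$ by adding, for each embedding of $G[X_i]$ with tidy image, a set of at most $K$ vertices to which it has no faithful extension. Let $h=m+2m^2+1$. Then $|X_h|$ is bounded in terms of $m$, so it suffices to show that $X_h=V(G)$.

Otherwise $G[X_h]$ has an embedding $\psi$. Given two embeddings, at most one vertex is sent to a given red vertex by the first and to a given blue vertex by the second. So $\psi$ disagrees with our colouring on at most $2m^2$ vertices. Hence, for some $i<h$, we have $\psi(X_{i+1})=\psi(X_i)$ and $\psi$ respects the colours on $X_{i+1}\setminus X_i$. Composing $\psi$ with a type-homomorphism from $\psi(X_i)$ onto a tidy subtype contradicts the choice of $X_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
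If $H$ has no edges then every subtype is tidy, which gives the lower bound. For bounded $\ell$, the upper bounds follow from Theorem~\ref{dich}, which is proved independently below: it shows that the exceptional proportions are at most $1-2^{-\binom\ell2}+2^{-ck}$. So assume that $\ell$ is large.

Let $\rho$ be either of the two examples from~\cite{FHX} mentioned in the introduction, and let $g=|V(\rho)|\le q$. In $\tau=\TT(k,\ell)$, let $U$ consist of the blue vertices and $\ell$ fixed red vertices. A subset of $U$ with at least $\ell/2$ vertices of each colour contains $\Theta(\ell^g)$ sets with the same numbers of red and blue vertices as $\rho$. Each of these shares two or more vertices with $O(\ell^{g-2})$ others, so we can choose $\Omega(\ell^2)$ of them that pairwise share at most one vertex. These induce copies of $\rho$ independently, each with probability at least $3^{-q^2}$. There are at most $4^\ell$ subsets of $U$, so with probability $1-2^{-\Omega(\ell^2)}$ every such subset contains a copy of $\rho$.

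Apply Lemma~\ref{random} to both classes, with $m=\lfloor\ell/(4q)\rfloor$. With probability $1-2^{-\Omega(\ell^2)}$ both classes are rigid, and maximal disjoint families of $V_r$-bad and of $V_b$-bad subsets of $U$ together cover at most $\ell/2$ vertices. The rest of $U$ then contains a copy $Q$ of $\rho$ that is both $V_r$-good and $V_b$-good.

The family $\{Q\}$ is isolated. Indeed, given $z\notin Q$, apply (G2) to the class $X$ containing $z$. This gives $\eta|X|$ vertices $v\in N(Q)\cap X$ with $\tau(v,z)=1-a_Q(v)$, and by rigidity any type-homomorphism $N(Q)\to\tau$ fixes one of them.

By Lemma~\ref{isol}, the embedding problem for $\rho$ reduces to that for $\tau$. Furthermore, if $G$ is a minimal obstruction for $\rho$, then $G^+$ contains a minimal obstruction for $\tau$, and this must include every vertex of $G$. The two choices of $\rho$ give the two assertions.
\end{proof}

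\begin{proof}[Proof of Theorem \ref{dich}]
By Lemma~\ref{random} with $m=1$, with probability $1-2^{-\Omega(k)}$ the class $V_r$ is rigid and there are no $V_r$-bad sets. This event depends only on $A$ and $C$. Assume that it holds, and let $B$ be arbitrary.

\emph{Obstructions.} If $H$ has no edges, apply Lemma~\ref{tidy}. If $b_1b_2\in E(H)$, then two applications of (G1) give a switch $(r_1,r_2,b_1,b_2)$. With $Z=\emptyset$, the vertex $z$ in Lemma~\ref{switch} cannot exist, so there are infinitely many minimal obstructions.

\emph{The polynomial case.} Suppose that $H$ has no triangle and no induced $2K_2$. We use the sparse--dense theorem of~\cite{FHKM}: if two hereditary classes are recognisable in polynomial time, and the graphs lying in both have bounded order, then all partitions of a graph into a member of each class can be listed in polynomial time. By Lemma~\ref{tidy}, this applies to the graphs embeddable into $V_r$ and those embeddable into $V_b$. We may therefore try every possible colouring of the input $G$, and every injective embedding $\chi$ of an induced subgraph $G[X]$. It remains to decide whether $\chi$ extends faithfully to $G$.

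Pairs of the same colour can be checked directly. The image of $\chi$ has at most one pair $\{b_1,b_2\}$ of distinct twins, as otherwise $H$ has a triangle or an induced $2K_2$. Regard the blue vertices with list $\{b_1,b_2\}$ as Boolean variables; all other blue values are determined. For each red $x\notin X$, delete from $L(x)$ the values incompatible with a determined blue value. If there are no variables, we are done. Otherwise let $y_i=\chi^{-1}(b_i)$, and let $\Pi_i$ state that no variable $y$ with $G(x,y)\ne G(x,y_i)$ takes the value $b_i$. A value $r\in L(x)$ is compatible with the variables exactly when $\Pi_i$ holds for each $i$ with $\tau(r,b_i)\ne\ast$. Thus $x$ imposes a monotone Boolean function of $\Pi_1$ and $\Pi_2$. Each $\Pi_i$ is a conjunction of literals, so this is a conjunction of clauses of size at most two, and we have an instance of 2-SAT.

\emph{The hard case.} Let $T\subset V_b$ induce a triangle or a $2K_2$ in $H$. The edges of $H[T]$ will be our blue lists. For certain families $\mathcal S$ of subsets of $T$ we also use a red list $\{r_S:S\in\mathcal S\}$, where $\tau(r_S,b)$ is $\ast$ for $b\in S$ and $0$ for $b\in T\setminus S$. The red lists are pairwise disjoint, and all entries between their vertices are $0$. We will need $12-|T|$ red vertices, which can be chosen one by one using (G1).

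These lists form an isolated family. To see this, let $Q$ be their union, let $L$ be a list, and let $z\notin L$. By (G1) for $Q\cup\{z\}$, there are $\eta k$ red vertices $v$ with the following entries: $1$ to $z$ and to any red list containing $z$, then $\ast$ to the other blue vertices of $Q$, and $0$ to the other red vertices of $Q$. Each such $v$ lies in $N(L')$ for every list $L'$, and has $a_L(v)=0$ and $\tau(v,z)=1$. Rigidity supplies a fixed one. By Lemma~\ref{isol}, it now suffices to show that the problem with these lists is NP-hard.

We reduce from not-all-equal 3-satisfiability without negations~\cite{Sch}. Vertices with blue lists are variables. As $\tau$ is constant on the product of any two blue lists, we can join them so that they impose no constraints on one another. Vertices with red lists form an independent set. A vertex with the list for $\mathcal S$ then says precisely that the values of its neighbours all lie in one member of $\mathcal S$. Let $\mathcal S_0$ consist of the subsets of $T$ of size $|T|-1$.

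Suppose that $T=\{b_1,b_2,b_3\}$. Let $L_i=\{b_i,b_{i+1}\}$, with indices modulo $3$, and read $b_i$ as `true' in $L_i$. The family $\{\{b_{i+1}\},\{b_i,b_{i+2}\}\}$ forces two variables with lists $L_i$ and $L_{i+1}$ to have opposite truth values. A chain of four such constraints provides a copy of a variable with each of the three lists. Applied to three variables with lists $L_1,L_2,L_3$, the family $\mathcal S_0$ says that their truth values are not all equal.

Suppose instead that the blue lists are $L_1=\{b_1,b_2\}$ and $L_2=\{b_3,b_4\}$, and read $b_1$ and $b_3$ as `true'. The families $\{\{b_1,b_3\},\{b_2,b_4\}\}$ and $\{\{b_1,b_4\},\{b_2,b_3\}\}$ provide copies of each variable and its negation with either list. Apply $\mathcal S_0$ to copies of $u,\neg v$ with list $L_1$ and copies of $\neg v,w$ with list $L_2$. It says that $u\ne v$ or $v\ne w$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
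\emph{Lower bounds.} Suppose that $s$ given blue vertices are independent in $H$ and that the other blue vertices meet no green edge. Then every subtype is tidy, so $p(k,\ell)\ge2^{-\binom s2}(2/3)^{k(\ell-s)}$. Taking $k=\ell=n$ and $s=\lfloor\gamma n\rfloor$ gives the bound on $p(n,n)$.

For a second construction, let $st\le\ell$. Fix disjoint sets $K_1,\ldots,K_t\subset V_b$ of size $s$ and vertices $w_i\in K_i$, and let $Y=V_b\setminus\bigcup K_i$. Require each $w_i$ to have entry $\ast$ to every red vertex. In $H$, make each $K_i$ a clique, and join each vertex of $Y$ to at most one vertex of each $K_i\setminus\{w_i\}$. Add no other edges.

Let $T$ be a class of twins in a subtype $\sigma$, with $|T|\ge2$. If $T\subset K_i$, then $T$ has no neighbour in $Y\cap\sigma$. Otherwise $T$ is an edge from $Y$ to some $K_i$. Such an edge lies in no triangle, so $T$ has no other neighbour in $\sigma$, and in particular $\sigma\cap K_i\subset T$. In both cases, sending $T$ to $w_i$ and fixing the rest of $\sigma$ is a type-homomorphism onto a smaller subtype. Repeating this, we reach a subtype with no distinct twins. Lemma~\ref{tidy} therefore gives
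\begin{equation}\label{cliques}
p(k,\ell)\ge2^{-\binom\ell2}\bigl(3^{-k}s^{\ell-st}\bigr)^t.
\end{equation}
If $\ell\ge\beta k$ for a fixed $\beta>0$, take $s=\lceil3^{4/\beta}\rceil$ and $t=\lfloor\ell/(2s)\rfloor$. The second factor in \eqref{cliques} is then at least $3^{kt}=2^{\Omega(\ell^2)}$. Applying this along a subsequence shows that the condition $\ell=o(k)$ is necessary. With $t=1$ and $s=\lceil\ell/\log_3\ell\rceil$, that factor tends to infinity when $\ell\ge(1+\e)k/\log_3k$, as claimed in the introduction.

\emph{Upper bound.} Let $\ell=o(k)$. By \eqref{asym} we may assume that $\ell\to\infty$. Fix $\delta>0$, and let $\e>0$ be sufficiently small in terms of $\delta$. Apply Lemma~\ref{random} with $m=\lfloor\e\ell/q\rfloor$. With probability at least $1-2^{-\ell^2}$, the class $V_r$ is rigid and some set $Z$ of at most $\e\ell$ vertices meets every $V_r$-bad set. Fix such $A$, $C$ and $Z$, define $W$ and $O$ as in Section~3, and let $t=|W|$. We show that at most $2^{\delta\ell^2}$ graphs $H$ give finitely many minimal obstructions. Then $p(k,\ell)\le2^{-\ell^2}+2^{\delta\ell^2-\binom\ell2}$, which suffices.

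Suppose that there are more. Our first aim is to find a dense set of pairs on which such graphs can be prescribed freely. Split $O$ as evenly as possible into $g=\lceil4/\delta\rceil$ parts. At most $\delta\ell^2/2$ pairs of blue vertices lie inside a part or meet $W$. So there is a family $\mathcal H$ of at least $2^{\delta\ell^2/2}$ of our graphs that agree on all these pairs. For some two parts, its members induce at least $2^{\delta\ell^2/g^2}$ different bipartite graphs between them.

The Sauer--Shelah lemma~\cite{Sau,She} states that a family of more than $\sum_{i<j}\binom Ni$ subsets of an $N$-set shatters some $j$-set. Hence there is a set $S$ of at least $\delta'\ell^2$ pairs between these two parts, where $\delta'=\delta'(\delta)>0$, such that every assignment of bits to $S$ is realised by a member of $\mathcal H$. Write these pairs as $b_1b_2$, with $b_1$ in the first part. By (G1), and as $|Z|\le\eta k/2$, each of them lies in at least $(\eta k/2)^2$ switches $(r_1,r_2,b_1,b_2)$. We can thus fix $r_1$ and $r_2$ forming a switch with at least $4d\ell^2$ pairs of $S$, where $d=\delta'\eta^2/16$.

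Put $\kappa=d^2/5$ and $\xi=\eta\kappa/16$. Apply Szemer\'edi's regularity lemma~\cite{Sze} to the bipartite graph formed by these pairs, and take a dense regular pair. We obtain sets $P_1$ and $P_2$, one in each of the two parts and both of size $n\ge\mu\ell$, where $\mu=\mu(\delta)>0$, such that
\begin{itemize}
\item $(r_1,r_2,b_1,b_2)$ is a switch for all $b_1\in P_1$ and $b_2\in P_2$, and
\item any $X\subset P_1$ and $Y\subset P_2$ of size at least $\xi n$ span at least $d|X||Y|$ pairs of $S$.
\end{itemize}
Restrict $S$ to $P_1\times P_2$, and regard it as a graph. Note that $t/n\le\e/\mu$ is as small as we wish.

Call a vertex \emph{heavy} if its degree in $S$ is at least $dn$. Fewer than $\xi n$ vertices on each side are not heavy, so at least $dn^2/2$ edges of $S$ have two heavy ends. Call two distinct vertices on the same side \emph{close} if they have at least $\kappa n$ common neighbours in $S$. Any $j=\lceil2/d\rceil$ heavy vertices on one side include a close pair, because $jdn-\binom j2\kappa n>n$.

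Give the edges of $S$ independent uniformly random bits, and choose $H\in\mathcal H$ realising them. Let $\tau$ be the resulting type. The entries inside $P_1$, inside $P_2$ and meeting $W$ do not depend on the bits. With high probability, the following hold, as do the same statements with the two sides exchanged.
\begin{enumerate}[(E1)]
\item If $X\subset P_1$ and $Y\subset P_2$ have size at least $\xi n$, then the vertices of $Y$ have more than $t$ distinct $H$-neighbourhoods in $X$.
\item If $b\in P_1$ is heavy and $b'\in P_2$, then at least $dn/4$ vertices $v\in P_2$ have $\tau(v,b)=\tau(v,b')$.
\item If $b,u\in P_1$ are close, $b'\in P_2$ and $w\in W$, then at least $\kappa n/8$ vertices $v\in P_2$ have $\tau(v,b)=\tau(v,b')$ and $\tau(v,u)\ne\tau(v,w)$.
\end{enumerate}
For (E1), there are at most $4^n2^{tn}t^n$ choices of $X$, $Y$ and a bipartite graph violating the statement, and each agrees with the bits with probability at most $2^{-d\xi^2n^2}$. For (E2) and (E3), apply Chernoff's inequality to the $S$-neighbours of $b$, and to the common $S$-neighbours of $b$ and $u$. These qualify independently with probability $1/2$ and $1/4$ respectively.

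Let $\phi$ and $\sigma$ be as in Lemma~\ref{switch}. The vertices of $\sigma\cap O$ moved by $\phi$ have at most $t$ images, and two with the same image are twins in $\sigma$. So (E1) has the following consequence.
\begin{equation}\label{moved}
\text{If $|\sigma\cap P_i|\ge\xi n$, then $\phi$ moves fewer than $\xi n$ vertices of $\sigma\cap P_{3-i}$.}
\end{equation}

Let $\Gamma$ be the graph of close pairs that are non-adjacent in $H$. It does not depend on the bits. For $b'\in P_1\cup P_2$ and $z\in W$, let $\Gamma(b',z)$ be its subgraph induced by the heavy $S$-neighbours $u$ of $b'$ with $\tau(z,u)=1$. Call $(b,b',z)$ \emph{critical} if $b$ is a vertex of $\Gamma(b',z)$, and the bit on $ub'$ is $1$ for $u=b$ and for every neighbour $u$ of $b$ in $\Gamma(b',z)$. Let $J$ be the Ramsey number $R(3,\lceil2/d\rceil)$.

\begin{claim}\label{indep}
Any $J$ heavy vertices on the same side span an edge of $\Gamma$.
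\end{claim}
\begin{claim}\label{crit}
If (E1)--(E3) hold, then every edge of $S$ with bit $1$ and two heavy ends can be written as $bb'$, where $(b,b',z)$ is critical for some $z\in W$.
\end{claim}

These claims give a contradiction. The Caro--Wei bound~\cite{AS} says that the independence number of a graph is at least $\sum_b1/(1+\deg b)$. Taking degrees in $\Gamma(b',z)$ and using Claim~\ref{indep}, the expected number of critical triples with given $b'$ and $z$ is
\[
\sum_b2^{-1-\deg b}\le\sum_b\frac1{1+\deg b}<J.
\]
So, with probability at least $1/2$, there are at most $4ntJ<dn^2/8$ critical triples in total. But with high probability at least $dn^2/8$ edges of $S$ have bit $1$ and two heavy ends, and then Claim~\ref{crit} gives at least this many critical triples.

To prove Claim~\ref{indep}, take $J$ heavy vertices in $P_1$, say. By the choice of $J$, three of them are pairwise close. At each $u\in P_1$, two of these three have the same entry. So there are close vertices $x,y$ and a set $X\subset P_1\setminus\{x,y\}$ of at least $n/3-2$ vertices with $\tau(u,x)=\tau(u,y)$ for all $u\in X$. Suppose for a contradiction that $\tau(x,y)=1$, and let $D$ be the common $S$-neighbourhood of $x$ and $y$.

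For each $(u,v)\in X\times D$, (G1) gives at least $\eta k/2$ red vertices outside $Z$ with entries $\ast,0,\ast,\ast$ to $x,y,u,v$ respectively. By averaging, one such vertex $r_1'$ serves a proportion at least $\eta/2$ of the pairs $(u,v)$. It has entry $\ast$ to sets $X'\subset X$ and $D'\subset D$ with $|X'|\ge\eta|X|/2\ge\xi n$ and $|D'|\ge\eta\kappa n/2=8\xi n$. Use (G1) again to complete a switch $(r_1',r_2',x,y)$, and let $\sigma$ be its frame. None of these choices depends on the bits.

By Chernoff's inequality there is an outcome in which (E1) holds and, for every $z\in W$, at least $\xi n$ vertices $v\in D'$ have $\tau(v,x)=\tau(v,y)\ne\tau(v,z)$. These vertices lie in $\sigma$, as does $X'$. Take $\phi$ and $z$ from Lemma~\ref{switch}. By \eqref{moved}, $\phi$ fixes one of the vertices $v$ found for this $z$, contrary to part ii) of that lemma. Hence $xy\in E(\Gamma)$, proving Claim~\ref{indep}.

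To prove Claim~\ref{crit}, let $b_1b_2$ be such an edge, with $b_i\in P_i$. Apply Lemma~\ref{switch} to $(r_1,r_2,b_1,b_2)$, obtaining $\sigma$, $\phi$ and $z$. A vertex $v\in P_1\cup P_2$ lies in $\sigma$ exactly when $\tau(v,b_1)=\tau(v,b_2)$. By (E2), $\sigma$ contains at least $dn/4\ge\xi n$ vertices on each side. By \eqref{moved}, $\phi$ moves fewer than $\xi n$ vertices on each side, and in particular fixes a vertex on each side. Part iii) of the lemma now lets us write $\{b_1,b_2\}=\{b,b'\}$ with $\tau(z,b)=1$.

Suppose that $(b,b',z)$ is not critical. Then $b$ has a $\Gamma$-neighbour $u$ with $\tau(z,u)=1$ and $\tau(u,b')=0$. Since also $\tau(u,b)=0$, we have $u\in\sigma$. By part ii), $u$ is moved, so $w=\phi(u)\in W$ by part i). By (E3), at least $\kappa n/8\ge\xi n$ vertices $v\in\sigma$ on the side of $b'$ have $\tau(v,u)\ne\tau(v,w)$. One of them is fixed, and for this vertex $\tau(v,u)=\tau(\phi(v),\phi(u))=\tau(v,w)$. This contradiction proves Claim~\ref{crit}, and with it the theorem.
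\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.
\bibitem{BG} A. Barsukov and S. Guzm\'an-Pro, On the complexity of sandwich problems for $M$-partitions, arXiv:2602.09576, 2026.
\bibitem{BK} A. Barsukov and M. M. Kant\'e, Generalisations of matrix partitions: complexity and obstructions, arXiv:2107.13809, 2021.
\bibitem{BT} B. Bollob\'as and A. Thomason, The structure of hereditary properties and colourings of random graphs, \emph{Combinatorica} 20 (2000), 173--202.
\bibitem{FH} T. Feder and P. Hell, On realizations of point determining graphs, and obstructions to full homomorphisms, \emph{Discrete Math.} 308 (2008), 1639--1652.
\bibitem{FHKM} T. Feder, P. Hell, S. Klein and R. Motwani, List partitions, \emph{SIAM J. Discrete Math.} 16 (2003), 449--478.
\bibitem{FHX} T. Feder, P. Hell and W. Xie, Matrix partitions with finitely many obstructions, \emph{Electron. J. Combin.} 14 (2007), R58.
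\bibitem{Hell} P. Hell, Graph partitions with prescribed patterns, \emph{European J. Combin.} 35 (2014), 335--353.
\bibitem{HN} P. Hell and J. Ne\v set\v ril, On the density of trigraph homomorphisms, \emph{Graphs Combin.} 23 (2007), 275--281.
\bibitem{LN} T. \L uczak and J. Ne\v set\v ril, A probabilistic approach to the dichotomy problem, \emph{SIAM J. Comput.} 36 (2006), 835--843.
\bibitem{Mon} R. Montgomery, Almost all friendly matrices have many obstructions, arXiv:1403.3548, 2014.
\bibitem{Sau} N. Sauer, On the density of families of sets, \emph{J. Combin. Theory Ser. A} 13 (1972), 145--147.
\bibitem{Sch} T. J. Schaefer, The complexity of satisfiability problems, \emph{Proc. 10th ACM STOC} (1978), 216--226.
\bibitem{She} S. Shelah, A combinatorial problem; stability and order for models and theories in infinitary languages, \emph{Pacific J. Math.} 41 (1972), 247--261.
\bibitem{Sze} E. Szemer\'edi, Regular partitions of graphs, in \emph{Probl\`emes combinatoires et th\'eorie des graphes}, CNRS, Paris, 1978, 399--401.
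\end{thebibliography}

\end{document}
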